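# Graded modules over semisimple Lie algebras: arbitrary fields, Tits algebras and Gauss sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque and Kochetov classified the finite-dimensional graded-simple modules over a graded semisimple Lie algebra over an algebraically closed field of characteristic 0. The invariants in their classification are now known for all simple Lie algebras. We extend the classification to every field, for restricted modules in positive characteristic, and recover all its invariants from the Tits algebras of one twisted form. Over algebraically closed fields we give a closed formula for the Brauer invariants of every semisimple algebra, with a sharp bound on the Schur index. Over the reals and other local fields we determine the invariants from a finite table of Hasse invariants and its Gauss sum. This also settles the case of number fields.

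## 1. Introduction

### 1.1. Previous results

Let $L$ be a semisimple Lie algebra over an algebraically closed field of characteristic 0, graded by an abelian group $G$. By [EK1, Theorem 8], the finite-dimensional graded-simple $L$-modules correspond, up to shift, to the $\widehat G$-orbits of dominant weights $\lambda$. The multiplicities in such a module, and the shifts that preserve it, are governed by the *Brauer invariant* $\beta_\lambda$.

This invariant was computed for classical simple $L$ in [EK1]. The computation for simple $L$ was completed in [EK2] ($D_4,G_2,F_4,E_8$) and [DEK] ($E_6,E_7$). The appendix of [EK2] also expresses $\beta_\lambda$ through commutators in the simply connected group, and points out an analogy with Tits algebras.

For more general algebras, [BL, MZ, EK3] describe graded-simple modules by thin coverings or loop modules, under hypotheses on the field or the centralizer; see the survey [BKS]. To my knowledge, the invariants have not been determined over fields that are not algebraically closed, even over $\mathbb R$. Nor have they been evaluated when $\widehat G$ permutes the simple ideals of $L$. We solve both problems.

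### 1.2. Setting

Let $F$ be **any field** and $G$ a finitely generated abelian group. (Section 8 removes the hypothesis on $G$ in characteristic 0.) Let $\mathcal G$ be a simply connected semisimple $F$-group on which $G^D=\operatorname{Spec}FG$ acts by automorphisms. Then $L=\operatorname{Lie}\mathcal G$ is $G$-graded. In characteristic 0 this is the same as an arbitrary semisimple Lie algebra with an arbitrary $G$-grading. In characteristic $p$, we allow $G$ to have $p$-torsion.

Let $U$ be the enveloping algebra of $L$ in characteristic 0, and the restricted enveloping algebra in characteristic $p$. A *module* is a finite-dimensional left $U$-module. Endomorphisms act on the right.

Let $V_\lambda$ be the simple $\mathcal G_{\bar F}$-module of highest weight $\lambda$. Let $X$ be the set of dominant weights, required to be $p$-restricted in characteristic $p$. The $V_\lambda$ with $\lambda\in X$ are exactly the simple $U_{\bar F}$-modules; in characteristic $p$ this is Curtis's theorem [Ja, II.3.15].

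Put $\widehat G=\operatorname{Hom}(G,\bar F^\times)$ and $\Gamma=\operatorname{Aut}(\bar F/F)$. The group $\Pi=\widehat G\rtimes\Gamma$ acts on $X$ by twisting modules. It acts through automorphisms of the Dynkin diagram, so its orbits are finite.

**Brauer invariants.** Let $K_\lambda$ be the stabilizer of $\lambda$ in $\widehat G$. Each $\chi\in K_\lambda$ acts on $\operatorname{End}V_\lambda$ as conjugation by some $u_\chi$. The Brauer invariant and the Schur index over $\bar F$ are
$$\beta_\lambda(\chi,\psi)=u_\chi u_\psi u_\chi^{-1}u_\psi^{-1}\in\bar F^\times,\qquad s(\lambda)=[K_\lambda:\operatorname{rad}\beta_\lambda]^{1/2}.$$

**Tits algebras.** Let $O\subset X$ be finite and $\Gamma$-stable. The $V_\lambda$ are defined over the separable closure of $F$, so Galois descent gives a quotient $A_O=U/I_O$ with
$$A_O\otimes\bar F=\prod_{\lambda\in O}\operatorname{End}V_\lambda .\tag{1}$$
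For $O=\Gamma\lambda$ this algebra is simple, and its centre is the field of definition of $\lambda$. It is the *Tits algebra* $\operatorname{Tits}(L,\lambda)$. These algebras are described for all types in [Ti] and [KMRT, §27].

**Twists.** The group $\operatorname{Ext}(G,F^\times)$ consists of the classes of normalized symmetric 2-cocycles $\tau\colon G\times G\to F^\times$. For a graded algebra $B$, the twist $B^\tau$ is the space $B$ with product $x\circ y=\tau(g,h)xy$ for $x\in B_g$, $y\in B_h$. Over $\bar F$ we can write $\tau(g,h)=f(g)f(h)/f(gh)$, and then
$$B^\tau\cong\bigoplus_g f(g)B_g\subset B\otimes\bar F.\tag{2}$$
Thus $L^\tau$ is an $F$-form of $L\otimes\bar F$, and we use (2) to identify its weights with those of $L$.

**The generic twist.** Choose a surjection $\pi\colon\mathbb Z^n\to G$ with kernel $N$, and order $\mathbb Z^n$ lexicographically. For a finite-dimensional graded algebra $B$, let $B^\natural$ be the algebra of formal series
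$$\sum_{a\in\mathbb Z^n}b_at^a,\qquad b_a\in B_{\pi(a)},$$
with well-ordered support. Then $E=F^\natural$ is an iterated Laurent series field. It is Henselian, with residue field $F$ and value group $N$. Choosing lifts $\tilde g\in\mathbb Z^n$ with $\tilde e=0$ identifies $B^\natural$ with the twist of $B\otimes E$ by the cocycle $t^{\tilde g+\tilde h-\widetilde{gh}}$.

### 1.3. New results

**Theorem A (any field).**

1. *For each $\Pi$-orbit $O\subset X$ there is a graded-simple module $W_O$ with $W_O\otimes\bar F\cong\bigoplus_{\lambda\in O}V_\lambda^{m_O}$. Its centralizer $C_O=\operatorname{End}_U W_O$ is a graded-division algebra, with support a finite subgroup $T_O\subset G$. Every graded-simple module is isomorphic to a shift $W_O^{[g]}$. Moreover, $W_O^{[g]}\cong W_{O'}^{[g']}$ if and only if $O=O'$ and $gT_O=g'T_O$.*

2. *The set $O$ is a single Galois orbit for $L^\natural$. For $\lambda\in O$, let $\Delta$ be the division algebra underlying $\operatorname{Tits}(L^\natural,\lambda)$, and let $v$ be its unique valuation extending that of $E$. Then*
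$$m_O=\deg\Delta,\qquad T_O=v(\Delta^\times)/N,\qquad C_O\cong\operatorname{gr}\Delta/(t^a-1:a\in N).$$
*In particular, $(C_O)_e$ is the residue division algebra of $\Delta$.*

3. *The graded algebra $C_{\Pi\lambda}$ depends only on the stabilizer of $\lambda$ in $\Pi$ and the class of $\lambda$ modulo the root lattice. So only finitely many centralizers occur.*

For $G=1$, part 1 is Tits's classification. For $F=\bar F$ of characteristic 0, it is [EK1, Theorem 8]. Part 2 turns the analogy observed in [EK2] into an identification.

Now let $F=\bar F$. Write $\mathcal G=\prod\mathcal G_i$ as a product of simple factors, and write $\lambda=(\lambda_i)$ accordingly. The stabilizer of $\mathcal G_i$ in $G^D$ defines a grading of $\operatorname{Lie}\mathcal G_i$, and hence an invariant $\beta_{\lambda_i}$.

**Theorem B (algebraically closed fields).** *Put $K=K_\lambda$. Let $K_i$ be the stabilizer of $\mathcal G_i$ in $K$, and let $I$ be a set of representatives of the $K$-orbits of simple factors.*

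1. *Given $\chi,\psi\in K$, let $a_i$ be the order of $\chi$ modulo $K_i$, and let $d_i$ be the order of $\psi$ modulo $K_i\langle\chi\rangle$. Choose $b_i$ with $\chi^{b_i}\psi^{d_i}\in K_i$. Then*
$$\beta_\lambda(\chi,\psi)=\prod_{i\in I}\beta_{\lambda_i}\big(\chi^{a_i},\,\chi^{b_i}\psi^{d_i}\big)^{[K:K_i]/(a_id_i)}.$$

2. *If $\widehat G$ is transitive on the simple factors, then $s(\lambda)$ divides $s(\mu)$ for some dominant weight $\mu$ of the single factor $\mathcal G_1$.*

3. *In the transitive case, let $n_1\ge n_2\ge\cdots$ be the invariant factors of $K/K_1$. If $n_3n_4\cdots$ annihilates the weight lattice of $\mathcal G_1$ modulo its root lattice, then $\beta_\lambda=1$.*

Together with [EK1, EK2, DEK], part 1 computes the Brauer invariants for every semisimple algebra in characteristic 0. By part 2, the maximal Schur indices listed in [DEK, §1] for simple algebras also bound those of graded-simple algebras, whatever the number $n$ of simple ideals. For example, $s(\lambda)\le3$ in type $E_6^n$ and $s(\lambda)\le2$ in type $E_7^n$.

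For the third theorem, fix $\lambda\in X$ and drop the subscript $O=\Pi\lambda$. Let $H\subset G$ be the finite subgroup, of order not divisible by $\operatorname{char}F$, with $H^\perp=K_\lambda$. We may assume that **$\lambda$ is $\Gamma$-fixed**. Indeed, Lemma 4 achieves this by a finite field extension and a twist, without changing $T$, $C_e$ or $m$. Then we have a function
$$q\colon\mathcal E=\operatorname{Ext}(G/H,F^\times)\to\operatorname{Br}F,\qquad q(\tau)=[\operatorname{Tits}(L^\tau,\lambda)].$$

**Theorem C (local and global fields).** *Let $F\ne\mathbb C$ be a local field whose characteristic does not divide $|G_{\rm tors}|$, so that $\mathcal E$ is finite. Let $Z$ be the centre of $C_e$, and put*
$$\gamma_F=\frac1{|\mathcal E|}\sum_{\tau\in\mathcal E}\exp\big(2\pi i\operatorname{inv}q(\tau)\big).$$

1. *$T/H$ is the smallest subgroup $S\subset G/H$ such that $q(\tau)$ depends only on the class of $\tau|_S$.*

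2. *If $Z\ne F$, then $\gamma_F=0$. If $Z=F$, then*
$$\gamma_F=\frac{\exp(2\pi i\operatorname{inv}C_e)}{|\operatorname{Ext}(T/H,F^\times)|^{1/2}}.$$

3. *$Z$ is the smallest finite extension $F'/F$ with $\gamma_{F'}\ne0$, where $\gamma_{\mathbb C}=1$. The argument of $\gamma_Z$ is $2\pi\operatorname{inv}C_e$, and $m=s(\lambda)\,[Z:F]\deg C_e$.*

4. *Suppose instead that $F$ is a global field, with the same condition on the characteristic. Then $T$ is generated by the groups obtained in part 1 at the finite places $w$. The field $Z$ is the abelian extension of $F$ whose completely split finite places are those with $\gamma_{F_w}\ne0$. The local invariants of $C_e$ are given by part 3.*

Over $\mathbb R$, the twists are the real forms $\bigoplus_g\chi(g)^{1/2}L_g$, for unitary characters $\chi$ of $G/H$. Part 2 becomes a majority rule.

**Corollary D.** *For $F=\mathbb R$, the algebra $C_e$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$ according as $V_\lambda$ is of real type for more than half, exactly half, or fewer than half of the twists $\tau\in\mathcal E$. The multiplicity $m$ is then $s(\lambda)$, $2s(\lambda)$ or $2s(\lambda)$, respectively.*

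### 1.4. Sources of the methods, and scope

Theorem A(1) is a Clifford-theoretic argument in the spirit of [EK1]. Multiloop algebras are treated as twisted forms in [GP], and the passage between graded and valued division algebras is the subject of [TW]. Splitting a graded centre by a cocycle twist is an idea from [El]. Arf invariants appear in the classification of real graded-division algebras [RE]. The formula in Theorem B is a corestriction formula; corestrictions of Clifford cocycles occur in another setting in [Ka, §7.5].

In characteristic $p$ we do not treat non-restricted modules, or gradings that do not come from $\mathcal G$.

## 2. The classification

**Lemma 1.** *If $O\subset X$ is finite and $\Pi$-stable, then $I_O$ is a graded ideal. If $O$ is a $\Pi$-orbit, then $A_O$ is graded-simple.*

*Proof.* The group scheme $\mathbf{Aut}(\mathcal G_{\bar F})=\mathcal G_{\rm ad}\rtimes\operatorname{Aut}(\mathrm{Dyn})$ is smooth. The stabilizer $\mathbf S$ of $O$ is an open subgroup. Its $\bar F$-points preserve $I_O\otimes\bar F$, and since $\mathbf S$ is reduced, it preserves this subspace as a group scheme.

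The $\bar F$-points of $G^D$ map into the open subgroup $\mathbf S$, so all of $G^D_{\bar F}$ does. Hence $I_O\otimes\bar F$ is graded, and so is $I_O$.

A graded ideal of $A_O$ gives a $\Pi$-stable ideal of the product (1). If $O$ is an orbit, this ideal is zero or everything. ∎

*Proof of Theorem A(1).* By the graded Wedderburn theorem [EKm, §2.1],
$$A_O=\operatorname{End}_C(W).$$
Here $C$ is a graded-division algebra and $W$ is a graded right $C$-module, free of some rank $k$. Up to shift, $W$ is the only graded-simple $A_O$-module, and $C$ is its centralizer.

As an ungraded algebra, $A_O\cong M_k(C)$. The $V_\lambda$ with $\lambda\in O$ have equal dimension. With $m=\dim V_\lambda/k$, equation (1) therefore gives
$$C\otimes\bar F\cong\prod_{\lambda\in O}M_m(\bar F),\qquad W\otimes\bar F\cong\bigoplus_{\lambda\in O}V_\lambda^m.\tag{3}$$
Put $W_O=W$. An isomorphism between two shifts of $W$ is a nonzero homogeneous element of $C$. This gives the isomorphism criterion.

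Let $W'$ be any graded-simple module. Choose a finite $\Pi$-stable set $P$ containing the highest weights of all composition factors of $W'\otimes\bar F$. The graded ideal $I_P$ acts nilpotently on $W'$, so $I_PW'=0$. The graded algebra $A_P$ is the product of the $A_O$ over the orbits $O\subset P$. Hence $W'$ is a graded-simple module over one of them. ∎

Consequently, a module $V$ with $V\otimes\bar F$ semisimple admits a compatible grading if and only if the multiplicities in $V\otimes\bar F$ are constant on each $\Pi$-orbit $O$ and divisible by $m_O$. Indeed, graded $A_P$-modules are sums of graded-simple ones, and $V\otimes\bar F$ determines $V$ by the Noether–Deuring theorem.

## 3. The generic twist

Twisting by a symmetric cocycle $\tau$ is a symmetric monoidal autoequivalence of the category of $G$-graded vector spaces. Applied to the Hopf algebra $F[\mathcal G]$, it gives a form $\mathcal G^\tau$ of $\mathcal G$. This form has Lie algebra $L^\tau$ and (restricted) enveloping algebra $U^\tau$.

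The identification (2) preserves $I_O\otimes\bar F$, because $I_O$ is graded. So the algebra (1) attached to $L^\tau$ and $O$ is
$$A_O^\tau=\operatorname{End}_{C^\tau}(W^\tau)\cong M_k(C^\tau).\tag{4}$$
The same holds for cocycles with values in an extension field of $F$.

*Proof of Theorem A(2).* Nonzero homogeneous elements of $C$ are invertible. Hence the leading term of a product of nonzero series in $C^\natural$ is the product of their leading terms. So $C^\natural$ has no zero divisors. Being finite-dimensional over $E$, it is a division algebra.

By (4), $A_O^\natural\cong M_k(C^\natural)$ is simple. Therefore $O$ is one Galois orbit for $L^\natural$, the algebra $A_O^\natural$ is $\operatorname{Tits}(L^\natural,\lambda)$, and $\Delta\cong C^\natural$. Since $C^\natural\otimes_E\bar E\cong C\otimes_F\bar E$, equation (3) gives $\deg\Delta=m$.

The least exponent of a series is a valuation on $C^\natural$ extending that of $E$. A Henselian valuation extends uniquely to a finite-dimensional division algebra [TW, Chapter 1], so this valuation is $v$. Its value group is $\pi^{-1}(T)$, its residue algebra is $C_e$, and
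$$\operatorname{gr}\Delta=\bigoplus_a C_{\pi(a)}t^a.$$
Setting $t^a=1$ for $a\in N$ recovers $C$ with its grading by $\mathbb Z^n/N=G$. ∎

*Proof of Theorem A(3).* Use (2) to identify $L^\natural\otimes_E\bar E$ with $L\otimes\bar E$. Then $\sigma\in\operatorname{Aut}(\bar E/E)$ acts as $1\otimes\sigma$ followed by the character $g\mapsto f(g)/\sigma(f(g))$. Every component of $G^D_{\bar F}$ has an $\bar F$-point, so this character acts on the Dynkin diagram as some element of $\widehat G$ does. Thus the Galois group of $E$ acts on $X$ through a subgroup of the image of $\Pi$.

It follows that weights $\lambda,\mu$ with the same stabilizer in $\Pi$ have the same field of definition for $L^\natural$. By Tits's theorem, the Brauer class of the Tits algebra of a Galois-fixed weight depends only on the weight modulo the root lattice [Ti, §3], [KMRT, §27]. So if $\lambda-\mu$ lies in the root lattice, the two division algebras $\Delta$ are $E$-isomorphic. An $E$-isomorphism preserves the unique valuations, and part 2 finishes the proof. ∎

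## 4. The structure of the centralizer

Fix $\lambda\in O$, and write $C=C_O$, $W=W_O$ and $Z=Z(C_e)$. Conjugation by nonzero homogeneous elements defines an action of $T$ on $Z$. Let $T_0$ be its kernel.

The fixed field of this action is $F_O=Z(C)_e$. So $Z/F_O$ is Galois with group $T/T_0$. By (3), $Z(C)=Z(A_O)$ is étale over $F$. Hence $F_O$ and $Z$ are separable over $F$.

The primitive idempotents of $F_O\otimes\bar F$ correspond to the graded-simple factors of $A_O\otimes\bar F$. By Lemma 1 over $\bar F$, these correspond to the $\widehat G$-orbits in $O$. Thus the action on $V_\lambda$ embeds $F_O$ in $\bar F$ as the field of definition of the orbit $\widehat G\lambda$.

**Lemma 2 (base change).** *Let $F'/F$ be a field extension and $Z'$ a field factor of $Z\otimes F'$. Let $\varepsilon$ be a primitive idempotent of $C_e\otimes_ZZ'$. Then $W_{F'}\varepsilon$ is graded-simple, with centralizer $\varepsilon C_{F'}\varepsilon$. The identity component of this centralizer is the division algebra underlying $C_e\otimes_ZZ'$. Its support is the stabilizer of $Z'$ in $T$.*

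*Proof.* The algebra $R=C_e\otimes F'$ is semisimple, and $C_{F'}=\bigoplus_{t\in T}x_tR$ with each $x_t\in C_t$ invertible. A nonzero graded submodule of $C_{F'}\varepsilon$ therefore meets the simple $R$-module $R\varepsilon$, and so is everything.

The graded Morita equivalence $W_{F'}\otimes_{C_{F'}}-$ now gives the first assertion. The identity component of the centralizer is $\varepsilon R\varepsilon$. Finally, $\varepsilon Rx_t\varepsilon\ne0$ exactly when $\varepsilon$ and $x_t\varepsilon x_t^{-1}$ lie in the same simple factor of $R$. ∎

For $t\in T_0$, the Skolem–Noether theorem lets us choose $0\ne x_t\in C_t$ commuting with $C_e$. It is unique up to $Z^\times$. The commutator
$$\eta(t,t')=x_tx_{t'}x_t^{-1}x_{t'}^{-1}\in Z^\times$$
is an alternating bicharacter of $T_0$, independent of the choices. Conjugation by a homogeneous unit only changes these choices, so $\eta$ takes values in $F_O$.

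**Lemma 3.** *Let $H$ be the support of $Z(C)$. Then $H=\operatorname{rad}\eta$, the characteristic of $F$ does not divide $|T_0|$, and*
$$H^\perp=K_\lambda,\qquad T_0^\perp=\operatorname{rad}\beta_\lambda,\qquad m=s(\lambda)\,[Z:F_O]\deg C_e.$$

*Proof.* Apply Lemma 2 with $F'=\bar F$ and a factor lying over our embedding of $F_O$. The resulting centralizer is
$$C'=\bigoplus_{t\in T_0}\bar F\varepsilon x_t,$$
a twisted group algebra with commutation bicharacter $\eta$. Its centre is $Z(C)\otimes_{F_O}\bar F\cong\bar FH$, so $H=\operatorname{rad}\eta$. This centre is reduced, and $\eta$ is nondegenerate on $T_0/H$. Hence the characteristic divides neither $|H|$ nor $[T_0:H]$.

We now argue as in [EK1, §2]. The corresponding graded-simple factor of $A_O\otimes\bar F$ is $\operatorname{End}(W_0)\otimes C'$ for a graded vector space $W_0$. A character $\chi$ preserves its simple factors exactly when $\chi|_H=1$, and otherwise preserves none of them. So $K_\lambda=H^\perp$.

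Such a $\chi$ acts as conjugation by $d_\chi\otimes\varepsilon x_t$, where $d_\chi$ is its diagonal action on $W_0$ and $\chi|_{T_0}=\eta(t,\cdot)$. Thus $\beta_\lambda(\chi,\chi')=\eta(t,t')$. It follows that $\operatorname{rad}\beta_\lambda=T_0^\perp$ and $s(\lambda)^2=[T_0:H]$.

Finally, computing $\dim_{F_O}C$ in two ways gives
$$|H|\,m^2=|T|\,[Z:F_O](\deg C_e)^2.$$
Since $[T:T_0]=[Z:F_O]$, this is the formula for $m$. ∎

**Lemma 4 (normalization).** *After replacing $F$ by $F_O$ and $L$ by a twist of $L\otimes F_O$, the weight $\lambda$ is Galois-fixed. These operations do not change $T$, $C_e$ or $m$.*

*If $\lambda$ is Galois-fixed, there is a central simple graded-division algebra $D$, with support $T/H$ and $D_e=C_e$, such that*
$$q(\tau)=[D^\tau]\qquad\text{for all }\tau\in\operatorname{Ext}(G/H,F^\times).$$

*Proof.* The field $F_O$ lies in the image of $U$ and is central there. So $W$ is a graded-simple module for $L\otimes F_O$, with the same centralizer. We may thus assume $F_O=F$, so that $Z(C)=\bigoplus_{h\in H}Fz_h$.

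Let $\omega\colon Z(C)\to\bar F$ be the central character of $V_\lambda$. The weight $\lambda$ is Galois-fixed exactly when $\omega$ takes values in $F$.

The map $h\mapsto\omega(z_h)^{-1}F^\times$ is a homomorphism from $H$ to the divisible group $\bar F^\times/F^\times$. Extend it to $G$, and lift the extension to a function $f\colon G\to\bar F^\times$ with $f(e)=1$. The coboundary of $f$ takes values in $F^\times$. The centre of the corresponding twist (2) is $\bigoplus_hFf(h)z_h$, on which $\omega$ is $F$-valued. Twisting replaces $C$ by $C^\tau$, which has the same support, identity component and multiplicity $m$.

Now suppose $\lambda$ is Galois-fixed, and scale the $z_h$ so that $\omega(z_h)=1$. Put
$$D=C/(z_h-1:h\in H).$$
This is the central simple factor of $C$ belonging to $\lambda$. It is $G/H$-graded, and each $C_t$ maps isomorphically onto $D_{tH}$.

Likewise $\operatorname{Tits}(L,\lambda)=A_O/(z_h-1)$ is a $G/H$-graded quotient of $U$, of the form $\operatorname{End}_D(\bar W)$. Twisting as in (4) gives $\operatorname{Tits}(L^\tau,\lambda)\cong M_k(D^\tau)$. Here the function $f$ in (2) is chosen on $G/H$. It is unique up to $K_\lambda$, so the weight $\lambda$ of $L^\tau$ is unambiguous. ∎

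## 5. Proof of Theorem B

Here $F=\bar F$. If $\chi,\psi$ are commuting automorphisms of a matrix algebra $B$, let $\langle\chi,\psi\rangle_B\in F^\times$ be the commutator of units implementing them. This is an alternating bicharacter on any abelian group of automorphisms. It is multiplicative over invariant tensor factors.

**Lemma 5.** *Let $B=B_0\otimes\cdots\otimes B_{d-1}$. Suppose that $\chi$ preserves every $B_j$ and that $\psi(B_j)=B_{j+1}$, with indices modulo $d$. Then $\langle\chi,\psi\rangle_B=\langle\chi,\psi^d\rangle_{B_0}$.*

*Proof.* Identify $B_j$ with $B_0=\operatorname{End}V$ by means of $\psi^j$. Let $u$ and $z$ implement $\chi$ and $\psi^d$ on $B_0$. On $B$, the automorphism $\chi$ is implemented by $u^{\otimes d}$, and $\psi$ is implemented by
$$v_0\otimes\cdots\otimes v_{d-1}\mapsto zv_{d-1}\otimes v_0\otimes\cdots\otimes v_{d-2}.$$
The commutator of these two operators is the scalar $uzu^{-1}z^{-1}$. ∎

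*Proof of part 1.* Suppose an abelian group $K$ acts on a tensor product $B$ of matrix algebras, permuting the factors transitively. Let $B_0$ be one factor and $K_0$ its stabilizer. Define $a,b,d$ relative to $K_0$ as in the theorem. We claim that
$$\langle\chi,\psi\rangle_B=\langle\chi^a,\chi^b\psi^d\rangle_{B_0}^{[K:K_0]/(ad)}.\tag{5}$$

The group generated by $\chi$ and $\psi$ has $[K:K_0]/(ad)$ orbits on the factors. They contribute equally, because $K$ permutes them transitively and commutes with $\chi$ and $\psi$.

Let $B'$ be the product of the $a$ factors in the $\chi$-orbit of $B_0$. By Lemma 5, the contribution of one orbit is
$$\langle\chi,\psi^d\rangle_{B'}=\langle\chi,\chi^b\psi^d\rangle_{B'}=\langle\chi^a,\chi^b\psi^d\rangle_{B_0}.$$
The last step is Lemma 5 again, with the roles of the two automorphisms exchanged. This proves (5).

Apply (5) to each $K$-orbit of factors of $\operatorname{End}V_\lambda=\bigotimes_i\operatorname{End}V_{\lambda_i}$, and multiply. ∎

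For the remaining parts, let $c$ be an alternating bicharacter of finite order on a finite-index subgroup $K\subset\widehat G$. Then $K/\operatorname{rad}c\cong M\times M$ for a finite abelian group $M$ whose exponent is the order of $c$. Put $s(c)=|M|$. Every maximal isotropic subgroup has index $s(c)$. Hence, for $K'$ of finite index in $K$,
$$s(c|_{K'})\ \big|\ s(c)\ \big|\ [K:K']\,s(c|_{K'}).\tag{6}$$

**Lemma 6.** *In the situation of (5), let $K$ have finite index in $\widehat G$. Put $c=\langle\ ,\ \rangle_B$ on $K$ and $c_0=\langle\ ,\ \rangle_{B_0}$ on $K_0$. If $c_0$ has finite order, then $s(c)$ divides $s(c_0)$.*

*Proof.* By (5), the order of $c$ divides that of $c_0$. Grouping the factors along a chain of subgroups from $K_0$ to $K$, we may assume that $[K:K_0]=\ell$ is prime.

Then (5) gives $c|_{K_0}=c_0^\ell$. Write $K_0/\operatorname{rad}c_0\cong M\times M$, with $M$ additive. Then $s(c_0^\ell)=|\ell M|$, so by (6) the number $s(c)$ divides $\ell\,|\ell M|$.

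If $\ell$ divides $|M|$, then $\ell\,|\ell M|$ divides $|M|$. If not, the order of $c$ is prime to $\ell$, and hence so is $s(c)$. In both cases $s(c)$ divides $|M|$. ∎

*Proof of parts 2 and 3.* We recall a formula from [EK2, Appendix] and [DEK, §2], whose proof works in every characteristic. Lift the automorphisms $\chi,\psi$ to elements $\tilde\chi,\tilde\psi$ of $\mathcal G(F)\rtimes\operatorname{Aut}(\mathrm{Dyn})$. Their commutator is central in $\mathcal G(F)$. The module $V_\lambda$ extends to $\mathcal G(F)\rtimes\operatorname{Aut}(\mathrm{Dyn})_\lambda$, with the second factor fixing a highest weight vector. Therefore
$$\beta_\lambda(\chi,\psi)=\lambda([\tilde\chi,\tilde\psi]).\tag{7}$$

In the transitive case all the $K_i$ are equal. For each $i\in I$, use an element of $\widehat G$ to transport $\lambda_i$ to a weight $\lambda_i'$ of $\mathcal G_1$. Since $\widehat G$ is abelian, $\lambda_i'$ is fixed by $K_1$, and $\beta_{\lambda_i'}=\beta_{\lambda_i}$ on $K_1$.

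Put $\mu=\sum_{i\in I}\lambda_i'$. Part 1 and (7), applied to $\mathcal G_1$, give
$$\beta_\lambda(\chi,\psi)=\beta_\mu(\chi^a,\chi^b\psi^d)^{[K:K_1]/(ad)}.$$
By (5), this is the bicharacter of $B=\bigotimes_{\kappa\in K/K_1}\operatorname{End}V_{\kappa\mu}$. Lemma 6 and (6) give $s(\lambda)\mid s(\beta_\mu|_{K_1})\mid s(\mu)$.

The number $ad$ is the order of a two-generated subgroup of $K/K_1$, so it divides $n_1n_2$. The exponent $[K:K_1]/(ad)$ is therefore a multiple of $n_3n_4\cdots$. Part 3 follows from (7). ∎

In characteristic 0 the bound in part 2 is attained for every number $n$ of factors. Take $L=L_1\otimes F[\mathbb Z/n]$ with the product grading, and take $\lambda$ supported on one factor.

## 6. Proof of Theorem C

By Lemma 4, it suffices to study the function $\tau\mapsto[D^\tau]$. Write $\bar T=T/H$ and $\bar T_0=T_0/H$. By Section 4:

- $Z/F$ is Galois with group $\bar T/\bar T_0$;
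- $\eta$ is a nondegenerate alternating bicharacter on $\bar T_0$, with values in $F^\times$.

We use repeatedly that restriction of $\operatorname{Ext}(-,F^\times)$ to a subgroup is surjective. We also use that $\operatorname{Ext}(\mathbb Z/n,F^\times)=F^\times/F^{\times n}$. Here $a\in F^\times$ corresponds to the cocycle $\tau_a$ given, for $0\le i,j<n$, by $\tau_a(i,j)=a$ if $i+j\ge n$ and $\tau_a(i,j)=1$ otherwise. Twisting by $\tau_a$ multiplies the $n$-th power of an element of degree 1 by $a$.

Let $\ell$ be a prime. Call a $\mathbb Z/\ell$-grading $B=\bigoplus B_i$ of a central simple algebra *cyclic* if there is a cyclic field extension $Y/F$ of degree $\ell$ inside $B$, with a generator $\sigma$ of its Galois group, such that
$$by=\sigma^i(y)b\qquad(b\in B_i,\ y\in Y).$$

**Lemma 7.** *For a cyclic grading, $[B^{\tau_a}]=[B]+[(Y,\sigma,a)]$ in $\operatorname{Br}F$.*

*Proof.* Write the cyclic algebra as $Q=\bigoplus_jYw^j$, with $wy=\sigma(y)w$ and $w^\ell=a$. Let $\varepsilon\in Y\otimes Y$ be the separability idempotent, so that $\varepsilon(y\otimes1)=\varepsilon(1\otimes y)$.

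For $b\in B_i$, moving $b\otimes w^j$ past $\varepsilon$ replaces $\varepsilon$ by $(\sigma^i\otimes\sigma^j)\varepsilon$. This equals $\varepsilon$ if $i=j$, and is orthogonal to $\varepsilon$ otherwise. Hence
$$\varepsilon(B\otimes Q)\varepsilon=\sum_i\varepsilon(B_i\otimes w^i).$$
The map $b\mapsto\varepsilon(b\otimes w^i)$ is a homomorphism from the simple algebra $B^{\tau_a}$ onto this corner, so it is an isomorphism. The corner is Brauer equivalent to $B\otimes Q$. ∎

**Lemma 8.** *Let $F\ne\mathbb C$ be a local field, and let $S\subset\bar T$ have prime index $\ell$. Then the $\bar T/S$-grading of $D^\tau$ is cyclic for some $\tau$. If $\bar T_0\subset S$, it is cyclic for every $\tau$, with the same $(Y,\sigma)$.*

*Proof.* If $\bar T_0\subset S$, take $Y=Z^S$. Twisting does not change products with elements of $D_e$.

Otherwise $\ell$ divides $|\bar T_0|$. Since $\eta$ is nondegenerate, $F$ contains a primitive $\ell$-th root of unity. Choose a character $\chi\colon\bar T\to F^\times$ with kernel $S$. By Skolem–Noether there is a unit $y$ with
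$$yx=\chi(t)xy\qquad(x\in D_t).$$
Each homogeneous component of $y$ satisfies the same relations, so we may take $y$ homogeneous, say of degree $u$. Then $y^\ell\in F^\times$, and so $u^\ell=e$.

If $u=e$, then $y\in Z$, which forces $\bar T_0\subset S$. So $u$ has order $\ell$.

The displayed relations persist in every twist, because the cocycles are symmetric. Twisting multiplies $y^\ell$ by an arbitrary class in $F^\times/F^{\times\ell}$. This group is nontrivial; for $F=\mathbb R$, note that necessarily $\ell=2$. In some twist, therefore, $y^\ell$ is not an $\ell$-th power in $F$. There $Y=F[y]$ is the required Kummer extension. ∎

We use two facts from local class field theory [Se, Chapters XIII–XIV], both immediate for $\mathbb R$.

- For a nontrivial cyclic extension $Y/F$, some cyclic algebra $(Y,\sigma,a)$ is nonsplit.
- If $\zeta\in F$ is a primitive $n$-th root of unity, the Hilbert symbol $(a,b)\mapsto\exp(2\pi i\operatorname{inv}(a,b)_\zeta)$ is a perfect pairing on $F^\times/F^{\times n}$.

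*Proof of part 1.* Put $\bar G=G/H$. Clearly $q(\tau)=[D^\tau]$ depends only on $\tau|_{\bar T}$. Suppose it also depends only on $\tau|_S$. Then $q$ is invariant under translation by the images of $\operatorname{Ext}(\bar G/S,F^\times)$ and $\operatorname{Ext}(\bar G/\bar T,F^\times)$.

The group $\bar G/(S\cap\bar T)$ embeds in $\bar G/S\times\bar G/\bar T$. Hence these two images generate the image of $\operatorname{Ext}(\bar G/(S\cap\bar T),F^\times)$. So $q(\tau)$ depends only on $\tau|_{S\cap\bar T}$.

If $\bar T\not\subset S$, choose $S'\supset S\cap\bar T$ of prime index in $\bar T$. Then $[D^{\tau\tau_a}]=[D^\tau]$ for every $\tau\in\operatorname{Ext}(\bar T,F^\times)$ and every $\tau_a$ inflated from $\bar T/S'$. This contradicts Lemmas 7 and 8 and the first fact above. ∎

*Proof of part 2.* Since restriction is surjective, we may average over $\operatorname{Ext}(\bar T,F^\times)$ instead of $\mathcal E$.

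Suppose $Z\ne F$. Choose $S\supset\bar T_0$ of prime index in $\bar T$. Take $(Y,\sigma)$ as in Lemma 8, and take $a$ with $(Y,\sigma,a)$ nonsplit. By Lemma 7, translation by $\tau_a$ multiplies every term of the sum by the same root of unity, which is not 1. Hence $\gamma_F=0$.

Suppose $Z=F$. Then $\bar T=\bar T_0$, and
$$D=C_e\otimes\bigoplus_{t\in\bar T}Fx_t.$$
A symplectic basis for $\eta$ gives $\bar T\cong\prod_j(\mathbb Z/n_j)^2$ and a decomposition into symbol algebras,
$$D\cong C_e\otimes\bigotimes_j(a_j,b_j)_{\zeta_j},$$
where $\zeta_j\in F$ has order $n_j$.

As $\tau$ runs through $\operatorname{Ext}(\bar T,F^\times)=\prod_j(F^\times/F^{\times n_j})^2$, the algebra $C_e$ and the $\zeta_j$ stay fixed. The tuple of parameters $(a_j,b_j)_j$ runs once through all classes. A perfect pairing on a finite abelian group $M$ has average $1/|M|$. Therefore
$$\gamma_F=\exp(2\pi i\operatorname{inv}C_e)\prod_j|F^\times/F^{\times n_j}|^{-1},$$
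which is the stated formula. ∎

*Proof of parts 3 and 4.* By Lemma 2, extending scalars to $F'$ replaces $Z$ by $ZF'$. It replaces $C_e$ by the division algebra underlying $C_e\otimes_ZZF'$. So part 2 shows that $\gamma_{F'}\ne0$ exactly when $Z\subset F'$, and that $\gamma_Z$ gives $\operatorname{inv}C_e$. The formula for $m$ is Lemma 3.

For a global field, apply Lemma 2 to each completion $F_w$. The local support is the preimage in $T$ of the decomposition group at $w$ in $\operatorname{Gal}(Z/F)=T/T_0$. By Chebotarev's theorem, the decomposition groups at the finite places generate $\operatorname{Gal}(Z/F)$. By part 2, $w$ splits completely exactly when $\gamma_{F_w}\ne0$, and a Galois extension is determined by its completely split places. Lemma 2 also shows that the local identity components are the division algebras underlying the completions of $C_e$. ∎

Corollary D follows, because over $\mathbb R$ a term of the sum is $+1$ for real type and $-1$ for quaternionic type.

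## 7. Examples

**Real spin modules.** Let $V$ be a real quadratic space of odd dimension at least 3, with a $G$-grading for which the form has degree $e$. Give $L=\mathfrak{so}(V)$ the induced grading, and let $\lambda$ be the spin weight. Then $H=1$.

For $g\in G[2]$, let $\sigma_g$ be the signature of $V_g$. The remaining components pair off into hyperbolic spaces. We have $\mathcal E=\operatorname{Hom}(G[2],\pm1)$, and the twist by $\chi$ is the orthogonal algebra of a form of signature $\sigma=\sum_g\chi(g)\sigma_g$.

The spin module is real for $\sigma\equiv\pm1\pmod 8$ and quaternionic for $\sigma\equiv\pm3\pmod 8$. Hence
$$\gamma_{\mathbb R}=\frac{\sqrt2}{|G[2]|}\sum_\chi\cos\Big(\frac\pi4\sum_{g\in G[2]}\chi(g)\sigma_g\Big).$$
If the elements of order 2 in the support of $V$ are independent over $\mathbb F_2$, this simplifies to
$$\gamma_{\mathbb R}=\sqrt2\prod_{g\in G[2]}\cos\frac{\pi\sigma_g}4.$$
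The sign of this number decides whether $C_e$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$.

For instance, the Cartan decomposition of $\mathfrak{sl}_2(\mathbb R)$ is a $\mathbb Z/2$-grading with signatures $-1$ and $2$. So $\gamma_{\mathbb R}=0$, $C_e=\mathbb C$ and $m=2$. Thus $\mathbb R^2$ admits no compatible grading, although $\beta_\lambda=1$.

**Permuted ideals.** Let $F=\mathbb C$ and $G=(\mathbb Z/4)^2$. Give $\mathfrak{sl}_2$ the Pauli grading by $G/G[2]$, and put
$$L=\bigoplus_{g\in G}(\mathfrak{sl}_2)_{\bar g}\otimes g\cong\mathfrak{sl}_2^{\,4}.$$
Take $V_\lambda=(\mathbb C^2)^{\otimes4}$, and let $\chi,\psi$ generate $\widehat G$. The stabilizer of each simple ideal is $\langle\chi^2,\psi^2\rangle$. On this subgroup the product of the four Pauli invariants is trivial. Nevertheless, Theorem B gives
$$\beta_\lambda(\chi,\psi)=\beta_{\lambda_1}(\chi^2,\psi^2)=-1,$$
so $s(\lambda)=2$.

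## 8. Arbitrary grading groups

**Proposition 9.** *Let $\operatorname{char}F=0$. Let $L$ be semisimple and graded by an arbitrary group $G$, and let $W$ be a graded-simple module. Then the support of $L/\operatorname{Ann}W$ generates a finitely generated abelian subgroup $G_0$, and $W$ is a right shift of a $G_0$-graded-simple module of $L/\operatorname{Ann}W$. Thus Theorems A–C apply to $W$.*

*Proof.* The annihilator is a graded ideal, so we may assume it is zero. The centralizer of a graded ideal is graded. Hence $L$ is a direct sum of graded-simple ideals.

The support of each such ideal is commutative. This is known [PRZ], and we recall the argument. If a bracket $[x_1,[x_2,\dots,x_n]]$ of homogeneous elements is nonzero, then their degrees commute pairwise. For $n=2$ this follows from anticommutativity, and in general from the Jacobi identity by induction. A graded-simple ideal is spanned by such brackets ending in any given nonzero homogeneous element of it.

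Now let $x\in L_g$ and $y\in L_h$ be nonzero elements of distinct graded-simple ideals $J_1$ and $J_2$. The invariants $W^{J_i}$ form a proper graded submodule, so they vanish. A simple summand of $W\otimes\bar F$ therefore has the form $V_1\otimes V_2\otimes V'$, with $V_i$ a nontrivial module for $J_i\otimes\bar F$.

Since $x$ generates $J_1$ as an ideal, it acts nontrivially on $V_1$. Likewise $y$ acts nontrivially on $V_2$. So the operator $xy=yx$ is nonzero on $W$. It maps each $W_k$ into $W_{ghk}\cap W_{hgk}$, and hence $gh=hg$.

Thus $G_0$ is abelian. The part of $W$ supported on any coset $G_0k$ is a graded submodule, so only one coset occurs. ∎
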